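\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PT}{\mathbb{P}_T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Large deviations of $r$-gaps]{Large deviation rates for $r$-gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Zhao showed that a positive proportion of the $r$-gaps $\gamma_{n+r}-\gamma_n$ between zeta zeros are longer (or shorter) than average by $c\sqrt r$ mean spacings. We study the size of this proportion under the same hypothesis. For a deviation of $V$ mean spacings, we give a lower bound with an explicit rate up to $V=(2-\eta)\sqrt r$. When $V=o(\sqrt r)$, it replaces Zhao's exponent, which is of order $V^2$, by $\pi^2V^2/(2\log(r/V^2))$. This is asymptotically the true exponent when $V=o(\log r\log\log r)$. Up to and including the scale $V\asymp\sqrt r$, we also find the exact exponential rate at which all the gaps around a zero follow a prescribed profile. The results extend to growing $r$ and to short intervals.
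\end{abstract}

\maketitle

\section{Introduction}

Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros of $\zeta(s)$, listed with multiplicity. Their counting function satisfies
\begin{equation}\label{RvM}
N(t)=F(t)+S(t)+\frac78+O(t^{-1}),\qquad F(t):=\frac t{2\pi}\log\frac t{2\pi e},
\end{equation}
where $S(t)=\frac1\pi\arg\zeta(\frac12+it)=O(\log t)$. At a jump, $N$ and $S$ take the mean of their one-sided limits. The excess of a $j$-gap over its average, measured in mean spacings, is
\[
\Delta_n(j):=F(\gamma_{n+j})-F(\gamma_n)-j\qquad(j\in\mathbb Z).
\]
Fix $0<\beta\le1$, and put $H=T^\beta$ and $L=\frac1{2\pi}\log T$. The classical case is $\beta=1$. For a set $\cA$ of indices, define
\[
D(\cA):=\frac{\#\{n\in\cA:\gamma_n\in[T,T+H]\}}{HL},\qquad
D_\pm(r,V):=D(\{n:\pm\Delta_n(r)\ge V\}).
\]

Selberg stated that $\pm\Delta_n(r)\gg r^{1/3}$ infinitely often, with $r^{1/2}$ in place of $r^{1/3}$ under the Riemann hypothesis (RH). Proofs were given by Conrey and Turnage-Butterbaugh \cite{CTB} and by Inoue \cite{Ino}. Under RH, Inoue, Kobayashi and Toma \cite{IKT} reached $(\sqrt2-o(1))\sqrt r$. Zhao \cite{Zha} showed that deviations of Selberg's order occur for a positive proportion of $n$. Under RH and for large $r$, his result allows $0.2643\sqrt r$. For recent work on $r=1$, see \cite{BH,DPC,Lam}.

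\emph{We assume RH throughout.} A formally verified proof of RH was announced by Alp\"oge \cite{Alp} in November 2026; see also \cite{Liu}. Granting it, everything below is unconditional.

Our subject is the size of the proportion in Zhao's theorem. His bounds come from \cite[Theorem 3]{Zha}, which says that $\pm(S(t+r/L)-S(t))\ge V$ on a subset of $[T,2T]$ of measure $\gg Te^{-CV^2}/\log(r+2)$, provided that $V\le c\sqrt r$ and $r\le c\log T/\log\log T$. However, this increment has variance about $\pi^{-2}\log r$ \cite{Fuj,Tsa}, so much larger proportions should be expected. To state ours, let
\begin{equation}\label{defJ}
J(\theta):=\sup_{y>0}\left(\frac{\theta^2}{2v(y)}-\frac2y\right),\qquad
v(y):=\frac2{\pi^2}\int_0^\infty\frac{y\sin^2\pi\xi}{\xi(y+\xi)}\md\xi .
\end{equation}
By Lemma~\ref{lemJ}, $J$ is finite, positive and continuous on $(0,2)$, and
\begin{equation}\label{Jasym}
J(\theta)\sim\frac{\pi^2\theta^2}{4\log(1/\theta)}\qquad(\theta\to0^+).
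\end{equation}
Limits are taken along any sequence of parameters for which
\begin{equation}\label{regime}
r\to\infty,\qquad r=o(\log T/\log\log T).
\end{equation}
In particular, the results apply when $T\to\infty$ first and $r\to\infty$ afterwards.

\begin{theorem}\label{thm1}
Fix $\eta\in(0,1)$, and suppose that $V/\sqrt{\log r}\to\infty$ and $V\le(2-\eta)\sqrt{\beta r}$. Then, for either sign,
\begin{equation}\label{main}
D_\pm(r,V)\ge\exp\left(-(1+o(1))\,\beta r\,J\Big(\frac V{\sqrt{\beta r}}\Big)\right).
\end{equation}
If $V=o(\sqrt r)$, this reads
\begin{equation}\label{main2}
D_\pm(r,V)\ge\exp\left(-(1+o(1))\frac{\pi^2V^2}{2\log(r/V^2)}\right).
\end{equation}
If $V=o(\log r\log\log r)$, then \eqref{main2} holds with equality.
\end{theorem}

For example, $D_\pm(r,k\log r)=r^{-\pi^2k^2/2+o(1)}$ for fixed $k>0$, whereas \cite{Zha} gives a lower bound $\exp(-O(\log^2r))$. For $\beta=1$ and any fixed $\theta<2$, a proportion at least $e^{-(J(\theta)+o(1))r}$ of the $r$-gaps exceed $1+\theta/\sqrt r$ times the average. The same bound holds for those below $1-\theta/\sqrt r$ times the average.

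At the scale $\sqrt r$ we obtain matching upper and lower bounds once the shape of the deviation is specified. Let $\mathcal H^1$ be the Sobolev space of real, locally absolutely continuous $\phi$ with $\phi,\phi'\in L^2(\mathbb R)$. With $\wh f(\xi)=\int f(x)e^{-2\pi ix\xi}\md x$, set
\[
I(\phi):=\frac12\int_{\mathbb R}\frac{|\wh{\phi'}(\xi)|^2}{|\xi|}\md\xi
=\frac12\iint_{\mathbb R^2}\left(\frac{\phi(x)-\phi(y)}{x-y}\right)^2\md x\md y .
\]
This is the logarithmic energy of $\phi'$, which is the rate predicted by the GUE model.

\begin{theorem}\label{thm2}
Fix $\eta\in(0,1)$ and a nonzero $\phi\in\mathcal H^1$. Suppose that $V/\log r\to\infty$ and $V\|\phi'\|_2\le(2-\eta)\sqrt{\beta r}$. Put $\Phi(x)=V(\phi(x/r)-\phi(0))$ and
\[
\cA_\eps:=\{n:|\Delta_n(j)-\Phi(j)|\le\eps V\text{ for all }|j|\le r^2\}.
\]
Then
\[
\lim_{\eps\to0^+}\limsup\left|\frac{\log D(\cA_\eps)}{V^2}+I(\phi)\right|=0.
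\]
\end{theorem}

Taking $V=\sqrt r$ and $\phi$ piecewise linear shows that successive $r$-gaps can be prescribed together. If $\theta_1^2+\dots+\theta_k^2<4\beta$, $\eps>0$ and $r$ is large, then a positive proportion of $n$ satisfy $|\Delta_{n+(i-1)r}(r)-\theta_i\sqrt r|\le\eps\sqrt r$ for all $1\le i\le k$.

Both theorems follow from their counterparts for $S(t)$. Write $\PT$ and $\E_T$ for normalized Lebesgue measure and averaging on $[T,T+H]$, and let
\[
S_t(x):=S(t+x/L)-S(t).
\]

\begin{theorem}\label{thm3}
Let $r$ be real and satisfy \eqref{regime}.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm1} holds with $\PT(\pm S_t(r)\ge V)$ in place of $D_\pm(r,V)$.
\item[(b)] For each fixed $c>0$, Theorem~\ref{thm2} holds with $\PT(E_\eps)$ in place of $D(\cA_\eps)$, where
\[
E_\eps:=\{t:|S_t(x)-\Phi(x)|\le\eps V\text{ for all real }|x|\le cr^2\}.
\]
\end{enumerate}
\end{theorem}

The proof transfers Cram\'er's change of measure from the random model of the numbers $p^{-it}$ to the $t$-line. We expand the square root of the tilting density in Hermite polynomials and truncate it. This gives a resonator in the sense of \cite{MO,Sou08}, supported on fractions $m/n$. Mehler's formula bounds it pointwise, which yields the exact rate, and the same formula supplies the matching upper bound.

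Several ingredients have precedents. Resonators on fractions were used for $r=1$ by Durkan and Pearce-Crump \cite{DPC}. Dobner \cite{Dob} used resonance to estimate the measure of large values of $S(t)$. The fact that polynomials of degree $k$ detect deviations up to $2\sqrt k$ is familiar in coding theory \cite{Tie}. Gaussian moments of sums over zeros appear in \cite{HR}, and the central limit theorems corresponding to $I$ in \cite{BK,Rod}. The upper bound in Theorem~\ref{thm3}(a) follows Soundararajan's method \cite{Sou09}.

In \S\ref{sec2} we reduce to Theorem~\ref{thm3} and pass from zeros to primes. We construct the resonator in \S\ref{sec3}, choose its coefficients in \S\ref{sec4}, and finish the proof in \S\ref{sec5}. Constants may depend on any parameter that has been fixed.

\section{Reduction to Theorem~\ref{thm3} and setup for the proof}\label{sec2}

\subsection{From $S(t+h)-S(t)$ to zero gaps}
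For $t\in[T,2T]$, let $\kappa_t=\log(t/2\pi)/\log T$, so that $1-O(1/\log T)\le\kappa_t\le1$. For $|x|\le\log^2T$ and fixed $k\in\mathbb N$,
\begin{gather}
N(t+x/L)-N(t)=\kappa_tx+S_t(x)+O(T^{-1/2}),\label{count}\\
\E_TS_t(x)^{2k}\ll_k\log^k(2+|x|).\label{Smom}
\end{gather}
The first formula follows from \eqref{RvM}. The second is classical for $\beta=1$, and is proved at the end of \S\ref{sec22}.

\begin{lemma}\label{transfer}
Let $E\subset[T,T+H]$ be measurable, and suppose that $G\to\infty$ and $G=o(\log T)$.
\begin{enumerate}
\item[(a)] Suppose that $N(t)\in\cA$ or $N(t)+1\in\cA$ for almost every $t\in E$. If $\PT(E)\ge e^{-G}$, then $D(\cA)\ge e^{-(1+o(1))G}$.
\item[(b)] Suppose that $E$ contains $(\gamma_n-1/L,\gamma_n)$ or $(\gamma_n,\gamma_n+1/L)$ whenever $n\in\cA$ and $\gamma_n\in[T+1,T+H-1]$. If $\PT(E)\le e^{-G}$, then $D(\cA)\le e^{-(1+o(1))G}$.
\end{enumerate}
\end{lemma}

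\begin{proof}
(a) Let $x\ge1$, and consider the $t$ for which $(t-x/L,t)$ or $(t,t+x/L)$ contains no ordinate. If $x\le\log^2T$, they have probability $O_k(x^{-k})$ by \eqref{count} and \eqref{Smom}. If $x\ge\log^2T$ there are none, since $S(t)=O(\log t)$. Almost every other $t\in E$ lies within $\min(x,\log^2T)/L$ of some $\gamma_n$ with $n\in\cA$. Thus
\[
\PT(E)\le2xD(\cA)+O_k(x^{-k})+O(H^{-1}\log T).
\]
Take $x=e^{2G/k}$, with $k$ fixed but arbitrarily large.

(b) By H\"older's inequality, \eqref{count} and \eqref{Smom},
\[
D(\cA)\le\E_T\big[\1_E(t)\big(N(t+2/L)-N(t-2/L)\big)\big]+O(H^{-1})
\ll_k\PT(E)^{1-1/(2k)}+H^{-1}.
\]
Again $k$ is arbitrary.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm1}]
By \eqref{Jasym} and the continuity of $J$, changing $r$ by $O(V)$ and $V$ by $O(1)$ multiplies the exponent in \eqref{main} by $1+o(1)$. This exponent tends to infinity and is $O(r)=o(\log T)$. Also, $F'=L(1+o(1/r))$ on $[T/2,3T]$.

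Let $\ell=r-V-1$, and suppose that $S_t(\ell)\ge V+3$ and that neither $t$ nor $t+\ell/L$ is an ordinate. By \eqref{count}, at least $r+1$ ordinates lie between these points. Hence $\Delta_n(r)\le-V$ for $n=N(t)+1$. If instead $\ell=r+V+1$ and $S_t(\ell)\le-V-3$, there are at most $r-1$ such ordinates, so $\Delta_n(r)\ge V$ for $n=N(t)$. Theorem~\ref{thm3}(a) and Lemma~\ref{transfer}(a) now give the lower bounds.

Conversely, $\Delta_n(r)\le-V$ implies $S_t(r-V+2)\ge V-2$ on $(\gamma_n-1/L,\gamma_n)$. Likewise, $\Delta_n(r)\ge V$ implies $S_t(r+V-2)\le-(V-2)$ on $(\gamma_n,\gamma_n+1/L)$. The upper bounds follow from Lemma~\ref{transfer}(b).
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm2}]
The function $\phi$ is uniformly continuous and vanishes at infinity, and $V\ll\sqrt r$. Hence $\Phi\ll V$ and, uniformly,
\begin{equation}\label{slow}
\Phi(x)=\Phi(j)+o(V)\quad\text{whenever}\quad x=(1+o(1))j+O(V).
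\end{equation}

Suppose that $t$ is not an ordinate and that $|S_t(x)+\Phi(x)|\le\eps V$ for $|x|\le2r^2$. Let $n=N(t)$. By \eqref{count}, $(\gamma_{n+j}-t)L=(1+o(1))j+O(V)$ for $|j|\le r^2$. Since $n+j$ lies between the one-sided limits of $N$ at $\gamma_{n+j}$, formulas \eqref{RvM} and \eqref{slow} give
\[
|F(\gamma_{n+j})-F(t)-j-\Phi(j)|\le(\eps+o(1))V.
\]
Subtracting the case $j=0$ shows that $n\in\cA_{3\eps}$.

Conversely, let $n\in\cA_\eps$, $|t-\gamma_n|<1/L$ and $|x|\le r^2/2$. Suppose first that $t'=t+x/L$ is not an ordinate, and put $j=N(t')-n$. Then $|j|<r^2$ and
\[
\Delta_n(j)<F(t')-F(\gamma_n)-j<\Delta_n(j+1)+1.
\]
In particular, $x=(1+o(1))j+O(V)$. The middle expression equals $c_n-S(t')+O(1/T)$, where $c_n=n-\frac78-F(\gamma_n)$. Therefore $|c_n-S(t')-\Phi(x)|\le(\eps+o(1))V$. This extends to ordinates $t'$ by taking limits. Subtracting the case $x=0$ gives $|S_t(x)+\Phi(x)|\le3\eps V$.

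It remains to apply Theorem~\ref{thm3}(b) to $-\phi$, with $c=2$ and $c=1/2$, and then Lemma~\ref{transfer}.
\end{proof}

\subsection{Setting up the proof of Theorem~\ref{thm3}}\label{sec22}
Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. The symbols $\E$ and $\|\cdot\|_q$, applied to functions of $X$, refer to this model. We say that
\[
Q=\sum_{(m,n)=1}c_{m,n}X(m)\overline{X(n)}
\]
has \emph{height at most} $U$ if it is supported on $mn\le U$. Heights are submultiplicative. Write $Q(t)$ for the value of $Q$ at $X(p)=p^{-it}$.

If $m/n\ne m'/n'$ both occur in $Q$, then $\min(mn',m'n)\le U$, so the logarithms of these fractions differ by at least $1/(2U)$. The mean value theorem of Montgomery and Vaughan \cite{MV} therefore gives
\begin{equation}\label{MV}
\E_T|Q(t)|^2=(1+O(U/H))\,\E|Q|^2 .
\end{equation}

A \emph{prime sum of length $T^\delta$} is a sum $Z=\Re\sum_{n\le T^\delta}b(n)X(n)$ supported on prime powers. Put
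\[
\sigma_p(Z)=\sum_{m\ge1}|b(p^m)|,\qquad\sigma(Z)^2=\sum_p\sigma_p(Z)^2 .
\]
Under \emph{any} product measure on the $X(p)$, Hoeffding's inequality shows that $Z$ minus its mean has $L^q$ norm $O(\sqrt q\,\sigma(Z))$, uniformly for $q\ge1$. In particular, \eqref{MV} applied to $Z^k$ gives
\begin{equation}\label{Zmom}
\E_TZ(t)^{2k}\le(Ck\sigma(Z)^2)^k\qquad(k\delta\le\beta).
\end{equation}

Write $\xi_n=\log n/\log T$. For real $g$ with $\wh g$ supported in $[-\delta,\delta]$, define the prime sum
\[
P_g:=\Re\sum_nb_g(n)X(n),\qquad b_g(n):=-\frac{2\Lambda(n)}{\sqrt n\log T}\,\wh g(\xi_n).
\]
Suppose that $|\wh g|\le G$ on $[0,\delta]$, with $G$ non-increasing. Since $\sum_{\xi_p\le\xi}\xi_p^2/p\ll\xi^2$, partial summation gives
\begin{equation}\label{sigma}
\sigma(P_g)^2\ll\int_0^\delta\xi\,G(\xi)^2\md\xi .
\end{equation}

\begin{lemma}\label{explicit}
Let $g$ be real and continuous, with $g(x)\ll(\log T)^4/(1+x^2)$ and $\wh g$ supported in $[-1,1]$. For $t\in[T,2T]$,
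\[
\sum_\gamma g((\gamma-t)L)=\kappa_t\wh g(0)+P_g(t)+O(T^{-1/3}),
\]
where $\gamma$ runs over the ordinates of all non-trivial zeros.
\end{lemma}

\begin{proof}
Apply the Guinand--Weil formula \cite[Lemma 1]{GG} to $u\mapsto g((u-t)L)$. The sum equals
\[
P_g(t)+\sum_\pm g\big((\pm\tfrac i2-t)L\big)
+\frac1{2\pi}\int g((u-t)L)\Big(\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{iu}2\Big)-\log\pi\Big)\md u .
\]
By the Phragm\'en--Lindel\"of principle, $(1+z^2)g(z)\ll(\log T)^4e^{2\pi|\operatorname{Im}z|}$. Hence the two middle terms are $O(1/T)$. By Stirling's formula, the last bracket is $\log(t/2\pi)+O(T^{-1/2})$ for $|u-t|\le\sqrt T$, and it is always $O(\log(2+|u|))$. The lemma follows.
\end{proof}

Let $\mathcal U$ be the interval with endpoints $0$ and $x\ne0$, where $|x|\le\log^2T$, and let $(\log T)^{-2}\le\delta\le1$. Selberg's functions \cite[Lemma 2]{GG} are continuous and satisfy
\[
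g^-\le\1_{\mathcal U}\le g^+,\qquad
\|g^\pm-\1_{\mathcal U}\|_1=1/\delta,\qquad
\operatorname{supp}\wh{g^\pm}\subset[-\delta,\delta].
\]
They are $O((1+\delta\operatorname{dist}(\cdot,\mathcal U))^{-2})$. Thus Lemma~\ref{explicit} and \eqref{count} give
\begin{equation}\label{sandwich}
P_{g^-}(t)-\delta^{-1}-1\le\operatorname{sgn}(x)S_t(x)\le P_{g^+}(t)+\delta^{-1}+1 .
\end{equation}
Moreover, $|\wh{g^\pm}-\wh{\1_{\mathcal U}}|\le1/\delta$, so $\wh{g^\pm}(\xi)\ll\min(|x|+1/\delta,1/|\xi|)$. By \eqref{sigma},
\begin{equation}\label{sigma2}
\sigma(P_{g^\pm})^2\ll\log(2+|x|).
\end{equation}
Taking $\delta=\beta/k$ in \eqref{sandwich} and using \eqref{Zmom} proves \eqref{Smom}.

\section{Moments of the resonator}\label{sec3}

Fix $0<\tau<\beta/5$ and $K\ge1$. Let $u\to\infty$ with $u\le\log T$. Let $a_p$ be complex numbers, not all zero, supported on $\xi_p\le1/u$ and satisfying
\begin{equation}\label{hyp}
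|a_p|\le\frac1{\log T},\qquad
A:=\frac14\sum_p|a_p|^2\le Ku,\qquad
\frac18\sum_p|a_p|^2\xi_p\le\beta-5\tau .
\end{equation}
Put $d=\lceil K/\tau\rceil$ and $w_j=j/(du)$. For $1\le j\le d$, let $\mathcal P_j$ be the set of primes with $w_{j-1}<\xi_p\le w_j$, and define
\[
z_j=\Big(\frac12\sum_{p\in\mathcal P_j}|a_p|^2\Big)^{1/2},\qquad
Y_j=\frac1{z_j}\Re\sum_{p\in\mathcal P_j}a_pX(p).
\]
Indices with $z_j=0$ are omitted. The vector $\bz=(z_j)$ satisfies
\begin{equation}\label{budget}
|\bz|^2=2A,\qquad\frac14\sum_jw_jz_j^2\le\beta-5\tau+\frac A{2du}\le\beta-4\tau .
\end{equation}
Write $\bY=(Y_j)$. For a prime sum $Z$ with coefficients $b(n)$, let
\[
m(Z):=\frac12\Re\sum_pb(p)\overline{a_p}.
\]

\begin{proposition}\label{key}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(a)] Let $k,M\in\mathbb N$, and let $Z_1,\dots,Z_M$ be prime sums of length $T^{\tau/k}$. Then
\[
\PT\Big(|Z_i(t)-m(Z_i)|\le CM^{1/(2k)}\sqrt k\,\sigma(Z_i)\text{ for all }i\Big)\ge e^{-A-C(1+\sqrt A)},
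\]
where $C$ depends only on $\beta,\tau,K$.
\item[(b)] For fixed $\rho>0$, small enough in terms of $\beta,\tau,K$,
\[
\PT\big(|\bY(t)-\bz|\le\rho|\bz|\big)\ll_\rho e^{-(1-\rho)^3A}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For complex $a$,
\begin{equation}\label{bessel}
\E e^{\Re(aX(p))}=\sum_{k\ge0}\frac{(|a|/2)^{2k}}{k!^2}\le e^{|a|^2/4},
\end{equation}
and the inequality holds coefficient by coefficient. Hence $\E e^{\mathbf x\cdot\bY}\le e^{|\mathbf x|^2/2}$ for real vectors $\mathbf x$. Averaging over a Gaussian vector $\mathbf x$ gives
\begin{equation}\label{subg}
\E e^{\lambda|\bY|^2/2}\le(1-\lambda)^{-d/2}\qquad(0\le\lambda<1).
\end{equation}

Let $h_k$ be the Hermite polynomials, orthonormal for the standard Gaussian measure. Their generating function and Mehler's formula are
\begin{equation}\label{mehler}
\sum_{k\ge0}\frac{z^k}{\sqrt{k!}}h_k(y)=e^{zy-z^2/2},\qquad
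\sum_{k\ge0}e^{-sk}h_k(y)^2=\frac{\exp(y^2/(1+e^s))}{\sqrt{1-e^{-2s}}}\quad(s>0).
\end{equation}
Write $h_\bk=\prod_jh_{k_j}(Y_j)$, and let $\cK$ be the set of multi-indices with $\sum_jw_jk_j\le\beta-2\tau$. For $\bk\in\cK$, the polynomial $h_\bk$ has height at most $T^{\beta-2\tau}$.

(a) By \eqref{mehler},
\[
R_\infty:=\exp\Big(\frac{\bz\cdot\bY}2-\frac{|\bz|^2}4\Big)=\sum_\bk c_\bk h_\bk,\qquad
c_\bk^2=\prod_je^{-z_j^2/4}\frac{(z_j^2/4)^{k_j}}{k_j!}.
\]
Our resonator is $R=\sum_{\bk\in\cK}c_\bk h_\bk$.

We first estimate $R_\infty-R$. Let $s=\tau^2/(4K)$. Since $uw_j\le1$, we have
\[
e^{s+\tau uw_j}-1\le(1+\tau)\tau uw_j+4s.
\]
Rankin's trick and \eqref{budget} therefore give
\begin{align*}
\sum_{\bk\notin\cK}c_\bk^2e^{s\sum k_j}
&\le\exp\Big(-\tau u(\beta-2\tau)+\sum_j\frac{z_j^2}4\big(e^{s+\tau uw_j}-1\big)\Big)\\
&\le\exp\big(-\tau u(\beta-2\tau)+\tau u(\beta-3\tau)+2Kus\big)=e^{-\tau^2u/2}.
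\end{align*}
By Cauchy--Schwarz and Mehler's formula, we have pointwise
\begin{equation}\label{tail}
(R_\infty-R)^2\ll e^{-\tau^2u/2}\exp\big(|\bY|^2/(1+e^s)\big).
\end{equation}
Also $R_\infty^2\le e^{|\bY|^2/2}$. With $q=2+s/2<1+e^s$, it follows from \eqref{tail} and \eqref{subg} that
\begin{equation}\label{Rbounds}
R^2\ll e^{|\bY|^2/2},\qquad\|R_\infty-R\|_q\ll e^{-\tau^2u/4}.
\end{equation}

Next, $R_\infty^2=e^{-A}\prod_pe^{\Re(a_pX(p))}$, and $\sum_p|a_p|^4=o(1)$ by \eqref{hyp}. Thus $\E R_\infty^2=1+o(1)$ by the series in \eqref{bessel}. From \eqref{Rbounds} and \eqref{MV} we get $\E_TR(t)^2=1+o(1)$.

The probability measure with density proportional to $R_\infty^2$ is a product measure, under which $X(p)$ has density $1+\Re(a_pX(p))+O(|a_p|^2)$. The mean of a prime sum $Z$ under this measure is therefore
\[
m(Z)+O\Big(\sum_p\sigma_p(Z)|a_p|^2\Big)=m(Z)+O(\sigma(Z)).
\]
Also $|m(Z)|\le\sigma(Z)\sqrt A\ll\sigma(Z)\sqrt u$. Write $R=R_\infty-(R_\infty-R)$. Apply Hoeffding's inequality under the tilted measure to the first term. To the second, apply H\"older's inequality, \eqref{Rbounds}, and Hoeffding's inequality under the original measure. This gives
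\begin{align*}
\|R\cdot(Z-m(Z))^k\|_2
&\le\big(C_1\sqrt k\,\sigma(Z)\big)^k+e^{-\tau^2u/4}\big(C_1\sqrt{k+u}\,\sigma(Z)\big)^k\\
&\le\big(C_2\sqrt k\,\sigma(Z)\big)^k .
\end{align*}
The last step holds uniformly in $k$, because $(1+y)^{1/2}e^{-\tau^2y/4}$ is bounded for $y=u/k\ge0$.

If $Z$ has length $T^{\tau/k}$, then $R\cdot(Z-m(Z))^k$ has height at most $T^{\beta-\tau}$. Let $\nu$ be the probability measure on $[T,T+H]$ proportional to $R(t)^2\md t$. By \eqref{MV},
\[
\int(Z(t)-m(Z))^{2k}\md\nu\le(C_3k\sigma(Z)^2)^k .
\]
Apply this to each $Z_i$. Apply it also with $k=1$ to each $Y_j$, for which $m(Y_j)=z_j$ and $\sigma(Y_j)^2=2$. By Markov's inequality, there is a set $E$ with $\nu(E)\ge1/2$ on which all the required inequalities hold and $|\bY(t)-\bz|\le C_4$. On this set, \eqref{Rbounds} gives $R(t)^2\ll\exp((\sqrt{2A}+C_4)^2/2)$. Since $\E_T[R^2\1_E]\gg1$, part (a) follows.

(b) Put $s_j=\rho uw_j\in[\rho/d,\rho]$, and define
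\[
\mathcal M(\bs)=\sum_\bk e^{-\bs\cdot\bk}h_\bk^2,\qquad
Q=\sum_{\bk\in\cK}e^{-2\bs\cdot\bk}h_\bk^2 .
\]
By \eqref{MV}, \eqref{mehler} and \eqref{subg}, $\E_TQ(t)\ll\E\mathcal M(2\bs)\ll_\rho1$.

Suppose that $|\bY-\bz|\le\rho|\bz|$. For small $\rho$, \eqref{budget} gives
\[
\frac14\sum_jw_jY_j^2\le\big(\sqrt{\beta-4\tau}+\rho\sqrt K\big)^2\le\beta-3\tau .
\]
The derivative of $1/(1+e^s)$ is at most $1/4$ in absolute value. Hence Mehler's formula gives
\[
\mathcal M(\bs)\le2^{d/2}\exp\Big(\frac14\sum_js_jY_j^2\Big)\mathcal M(2\bs)
\le2^{d/2}e^{\rho u(\beta-3\tau)}\mathcal M(2\bs).
\]
On the other hand, $\mathcal M(2\bs)-Q\le e^{-\rho u(\beta-2\tau)}\mathcal M(\bs)$. For large $u$ we conclude that
\[
Q\ge\tfrac12\mathcal M(2\bs)\ge\tfrac12e^{(1-\rho)|\bY|^2/2}\ge\tfrac12e^{(1-\rho)^3A}.
\]
Since $Q\ge0$ everywhere, Markov's inequality finishes the proof.
\end{proof}

\section{The coefficients and the rate function}\label{sec4}

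Under RH, $\sum_{p\le y}(\log p)/p=\log y+c_0+O(y^{-1/3})$. For fixed $c_1>0$, \eqref{regime} shows that $T^{c_1/r}$ eventually exceeds every fixed power of $\log T$. Partial summation therefore gives
\begin{equation}\label{PNT}
\sum_p\frac{\xi_p}pG(\xi_p)=\int_0^\infty G(\xi)\md\xi+o(1)
\end{equation}
for any $G$ supported in $[c_1/r,1]$ with total variation $O(\log^{10}T)$.

\begin{lemma}\label{coeff}
Let $f\in L^2(\mathbb R)$ be real. Suppose that $\wh f$ is supported in $c_1\le|\xi|\le B$ with $B\le r$, that $\wh f\ll1$, and that $\wh f$ has total variation $O(r)$. For $0<V\ll\sqrt r$, set
\begin{equation}\label{ap}
a_p=-\frac{2V}{\sqrt p}\,\wh f(r\xi_p).
\end{equation}
Then eventually $|a_p|\le1/\log T$ for all $p$, and
\[
A=\frac{V^2}2\int_{\mathbb R}\frac{|\wh f(\xi)|^2}{|\xi|}\md\xi+o(1),\qquad
\frac18\sum_p|a_p|^2\xi_p=\frac{V^2\|f\|_2^2}{4r}+o(1).
\]
For the functions $g^\pm$ in \eqref{sandwich},
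\[
\operatorname{sgn}(x)\,m(P_{g^\pm})=V\int_0^{x/r}f(y)\md y+O\Big(\frac{VB}{\delta r}\Big)+o(1).
\]
\end{lemma}

\begin{proof}
The bound on $a_p$ holds because $p\ge T^{c_1/r}$ on the support. The next two formulas follow from \eqref{PNT}. Finally,
\[
m(P_{g^\pm})=2V\Re\sum_p\frac{\xi_p}p\,\wh{g^\pm}(\xi_p)\overline{\wh f(r\xi_p)} .
\]
Replacing $\wh{g^\pm}$ by $\wh{\1_{\mathcal U}}$ costs $O(VB/(\delta r))$. By \eqref{PNT} and Plancherel's theorem, the resulting sum is $\frac Vr\int_{\mathcal U}f(y/r)\md y+o(1)$.
\end{proof}

For small deviations we use the following family. For $B\ge2$, define
\[
\wh{f_B}(\xi)=\frac{|\xi|}{v_B}\,\wh{\1_{[0,1]}}(\xi)\,\1_{1\le|\xi|\le B},\qquad
v_B=\frac2{\pi^2}\int_1^B\frac{\sin^2\pi\xi}\xi\md\xi=\frac{\log B}{\pi^2}+O(1).
\]
Then $f_B$ is the derivative of an element of $\mathcal H^1$, and
\begin{equation}\label{fB}
\int_0^1f_B=1,\qquad
\int_{\mathbb R}\frac{|\wh{f_B}(\xi)|^2}{|\xi|}\md\xi=\frac1{v_B},\qquad
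\|f_B\|_2^2\le\frac B{v_B^2}.
\end{equation}

\begin{lemma}\label{lemJ}
For $0<\theta<2$,
\[
J(\theta)=\min\{I(\phi):\phi\in\mathcal H^1,\ \phi(1)-\phi(0)=\theta,\ \|\phi'\|_2\le2\}.
\]
The function $J$ is positive and continuous on $(0,2)$ and satisfies \eqref{Jasym}.
\end{lemma}

\begin{proof}
We have $v(y)=\int_{\mathbb R}\frac{y|\xi|}{y+|\xi|}|\wh{\1_{[0,1]}}(\xi)|^2\md\xi$. If $\phi(1)-\phi(0)=\theta$, then Plancherel's theorem and Cauchy--Schwarz give
\[
I(\phi)+\frac{\|\phi'\|_2^2}{2y}
=\frac12\int_{\mathbb R}|\wh{\phi'}(\xi)|^2\frac{y+|\xi|}{y|\xi|}\md\xi\ge\frac{\theta^2}{2v(y)} .
\]
Thus $I(\phi)\ge J(\theta)$ when $\|\phi'\|_2\le2$. Equality holds in the display for the element of $\mathcal H^1$ with
\[
\wh{\phi'}(\xi)=\frac\theta{v(y)}\,\frac{y|\xi|}{y+|\xi|}\,\wh{\1_{[0,1]}}(\xi).
\]
For this function, $\|\phi'\|_2$ is continuous in $y$. It tends to $\theta$ as $y\to0$, and is $\asymp\sqrt y/\log y$ as $y\to\infty$. So it equals $2$ for some $y$, and then $I(\phi)\le J(\theta)$. This proves the formula, and shows that $J$ is finite and positive. By \eqref{defJ}, $J$ is convex, hence continuous.

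For the upper bound in \eqref{Jasym}, take $\phi'=\theta f_B$ with $B=\theta^{-2}$ and use \eqref{fB}. For the lower bound, take $y=\theta^{-2}\log^2(1/\theta)$ in \eqref{defJ}, noting that $v(y)=\pi^{-2}\log y+O(1)$ for $y\ge1$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm3}}\label{sec5}

\subsection{Proof of part (b)}
Both $\|\phi\|_\infty^2$ and $I(\phi)$ are $O(\|\phi\|_2\|\phi'\|_2)$, so both are continuous on $\mathcal H^1$. We shall use \eqref{ap} with $f=\psi'$. Here $\psi$ is fixed and real, $\wh\psi$ is smooth with compact support in $0<|\xi|<B$ for some $B\ge1$, and
\begin{equation}\label{psi}
\|\psi'\|_2\le(1+\eta/4)\|\phi'\|_2,\qquad0<I(\psi)\le2I(\phi).
\end{equation}
By Lemma~\ref{coeff}, $A=V^2I(\psi)+o(1)$, and \eqref{hyp} holds with
\begin{equation}\label{params}
u=r/B,\qquad\tau=\beta\eta/25,\qquad K=1+8BI(\phi)/\|\phi'\|_2^2 .
\end{equation}

\subsubsection*{The lower bound}
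Such $\psi$ can be taken arbitrarily close to $\phi$ in $\mathcal H^1$. In particular, we may assume $\|\psi-\phi\|_\infty\le\eps/4$. Let $k=\lceil\log r\rceil$ and $\delta=\tau/k$. Apply Proposition~\ref{key}(a) to the $M\ll r^2$ sums $P_{g^\pm}$ attached to the integers $x$ with $0<|x|\le cr^2+1$. Here $M^{1/(2k)}\ll1$. By \eqref{sandwich}, \eqref{sigma2} and Lemma~\ref{coeff}, with probability at least $\exp(-V^2I(\psi)-O(V))$ we have
\[
S_t(x)=V(\psi(x/r)-\psi(0))+O(\log r)
\]
for all these $x$. Since $N$ is non-decreasing, \eqref{count} extends this to all real $|x|\le cr^2$. As $\log r=o(V)$, these $t$ lie in $E_\eps$. Letting $\psi\to\phi$, we obtain
\begin{equation}\label{lower}
\liminf V^{-2}\log\PT(E_\eps)\ge-I(\phi)\qquad\text{for every }\eps>0.
\end{equation}

\subsubsection*{The upper bound}
We choose the parameters in the following order. First take $B$ large, and define $\phi_B$ by $\wh{\phi_B}=\wh\phi\,\1_{[-B,B]}$. Then \eqref{params} determines $K$ and $d$. Next take $\rho$ small enough for Proposition~\ref{key}(b). Finally, choose $\psi$ close to $\phi_B$, so that \eqref{psi} holds,
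\begin{equation}\label{close}
I(\phi_B-\psi)\le\rho^2I(\psi)/4,
\end{equation}
and $\wh\psi$ vanishes near every multiple of $B/d$.

Write $\psi=\sum_j\psi_j$, where $\wh{\psi_j}$ is the restriction of $\wh\psi$ to $(j-1)B/d<|\xi|<jB/d$. Zero terms are omitted. The $\psi_j$ are orthogonal for the inner product $\langle\cdot,\cdot\rangle$ whose quadratic form is $I$. By Lemma~\ref{coeff}, $z_j^2=2V^2I(\psi_j)+o(1)$.

Define real Schwartz functions by $\wh{\chi_j}(\xi)=\wh{\psi_j'}(\xi)/|\xi|$, and let $g_j(x)=\chi_j(x/r)$. Then $Vb_{g_j}(p)=a_p\1_{p\in\mathcal P_j}$. The higher prime powers contribute
\[
\ll\frac r{\log T}\sum_{p\le T^{B/r}}\frac{\log p}p\ll1
\]
to $P_{g_j}$. Hence
\begin{equation}\label{YP}
z_jY_j(t)=VP_{g_j}(t)+O(V).
\end{equation}

We evaluate $P_{g_j}(t)$ on $E_\eps$ by Lemma~\ref{explicit}, beginning with the distant zeros. Let $W=cr^2$ and
\[
\omega(x)=\frac{\sin^2\pi x}{x^2}+\frac{\cos^2\pi x}{(x+1/2)^2}\asymp\frac1{1+x^2}.
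\]
The prime sum $P_{\omega(\cdot/W)}$ has length $T^{1/W}$, and $\sigma(P_{\omega(\cdot/W)})\ll1$ by \eqref{sigma}. By \eqref{Zmom} with $k=\lfloor\beta W\rfloor$, its absolute value is at most $W$ outside a set of probability $O(e^{-W})$. Since $V^2\ll r$, we may discard this set. For the remaining $t$, Lemma~\ref{explicit} gives
\[
\sum_\gamma\omega((\gamma-t)L/W)\ll W.
\]
Also $g_j(x)\ll r^{-3}\omega(x/W)$ for $|x|\ge W$. Thus the range $|x|\ge W$ contributes $o(1)$ to both $\sum_\gamma g_j((\gamma-t)L)$ and $\wh{g_j}(0)$.

On $|x|<W$ we use \eqref{count} and integrate by parts. For the remaining $t\in E_\eps$, this yields
\begin{align*}
P_{g_j}(t)&=-\int_{-W}^Wg_j'(x)S_t(x)\md x+o(1)\\
&=V\int_{\mathbb R}\chi_j\phi'+O_\psi(\eps V)+o(V)
=2V\langle\psi_j,\phi_B\rangle+O_\psi(\eps V)+o(V).
\end{align*}
Since $I(\psi_j)=\langle\psi_j,\psi\rangle$, formula \eqref{YP} becomes
\[
Y_j(t)-z_j=\sqrt2\,V\,\frac{\langle\psi_j,\phi_B-\psi\rangle}{\sqrt{I(\psi_j)}}+O_\psi(\eps V)+o(V).
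\]
By Bessel's inequality and \eqref{close}, $|\bY(t)-\bz|\le\rho|\bz|$ once $\eps$ is small enough. Proposition~\ref{key}(b) now gives
\[
\limsup V^{-2}\log\PT(E_\eps)\le-(1-\rho)^3I(\psi).
\]
The right-hand side approaches $-I(\phi)$ when $B$ is large and $\rho$ is small. Together with \eqref{lower}, this proves part (b).

\subsection{Proof of part (a)}
After passing to a subsequence, we may assume that $V/\sqrt{\beta r}\to\theta\in[0,2)$.

\subsubsection*{The lower bound when $\theta>0$}
Choose $\theta<\theta'<\theta''<2$, and let $\phi_0$ attain $J(\theta'')$ in Lemma~\ref{lemJ}. Apply \eqref{lower} to $\phi=\pm(\theta'/\theta'')\phi_0$, with $\sqrt{\beta r}$ in place of $V$ and with $\eps<\theta'-\theta$. This gives
\[
\PT(\pm S_t(r)\ge V)\ge\exp\big(-(J(\theta'')+o(1))\beta r\big).
\]
Now let $\theta''\to\theta$.\subsubsection*{The lower bound when $\theta=0$}
Put $B=r/V^2\to\infty$ and fix $\eps>0$. Use \eqref{ap} with $f=\pm(1+\eps)f_B$. By \eqref{fB} and Lemma~\ref{coeff},
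\[
A\sim\frac{(1+\eps)^2\pi^2V^2}{2\log B}\to\infty,\qquad\sum_p|a_p|^2\xi_p=o(1).
\]
So \eqref{hyp} holds with $u=V^2$, $K=1$ and $\tau=\beta/10$. Apply Proposition~\ref{key}(a) with $k=1$ to the two sums $P_{g^\pm}$ for $x=r$ and $\delta=\tau$. With probability at least $e^{-(1+o(1))A}$,
\[
\pm S_t(r)=(1+\eps)V+O(\sqrt{\log r})\ge V .
\]
Letting $\eps\to0$ and using \eqref{Jasym} completes the lower bound.

\subsubsection*{The upper bound when $V=o(\log r\log\log r)$}
Fix $0<\eps<1/3$. Use \eqref{sandwich} with $x=r$ and $\delta=1/(\eps V)$, and let $g=g^\pm$ according to the sign. Then $\pm S_t(r)\ge V$ implies $\pm P_g(t)\ge(1-2\eps)V$. Write $P_g=Z_1+Z_2$, where $Z_1$ contains the terms $n=p\le T^{1/V^2}$. For $\xi_p\le\delta$,
\[
\frac12|b_g(p)|^2\le\frac{2\sin^2(\pi r\xi_p)}{\pi^2p}+O\Big(\frac{\xi_p}{\delta p}\Big).
\]
The error terms, and the primes with $\xi_p<1/r$, contribute $O(1)$ in total. By \eqref{PNT}, $\E Z_1^2\le v_*:=\pi^{-2}\log r+C$.

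The coefficientwise inequality in \eqref{bessel} gives
\[
\E Z_1^{2k}\le\frac{(2k)!}{2^kk!}v_*^k\ll(2kv_*/e)^k.
\]
Take $k=\lfloor(1-3\eps)^2V^2/(2v_*)\rfloor\le\beta V^2$. By \eqref{MV},
\[
\PT(|Z_1|\ge(1-3\eps)V)\ll\exp\big(-(1-3\eps)^2V^2/(2v_*)\big).
\]
Since $b_g(p^m)\ll p^{-m/2}$, Mertens' estimate gives $\sigma(Z_2)^2\ll\log V$. By \eqref{Zmom} with $k=\lfloor\beta\eps V\rfloor$,
\[
\PT(|Z_2|\ge\eps V)\le\exp\big(-\tfrac12\beta\eps V\log V\big).
\]
In the present range $V^2/\log r=o(V\log V)$, so this second probability is negligible. Also $\log(r/V^2)\sim\log r$. Letting $\eps\to0$ finishes the proof of Theorem~\ref{thm3}, and hence of Theorems~\ref{thm1} and~\ref{thm2}. \qed

\begin{remark}
Our results fall short of the full GUE prediction. The Coulomb gas calculation in \cite{FS} suggests that $-\log D_\pm(r,V)\sim\pi^2V^2/(2\log(r/V))$ whenever $V/\sqrt{\log r}\to\infty$ and $V=o(r)$. Our lower bound attains this exponent for $V=r^{o(1)}$, and has an exponent of the predicted order for $V\le r^{1/2-\eps}$. At $V\asymp\sqrt r$, the dominant profiles should be steeper than those allowed in Theorem~\ref{thm2}. So we do not expect equality in \eqref{main} there, although each allowed profile is counted at its exact rate. We obtain no lower bound beyond $V=2\sqrt r$. Our argument would need \eqref{MV} for heights larger than $T$ to go further.
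\end{remark}

\end{document}
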